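\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\lf}{\mathfrak{L}}
\newcommand{\kf}{\mathfrak{K}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\CL}{\mathrm{CL}}
\newcommand{\HL}{\mathrm{HL}}
\newcommand{\CCE}{\mathrm{C}}
\newcommand{\HCE}{\mathrm{H}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Vect}{\mathrm{Vect}}
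\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title[The Gelfand-Fuks problem for Leibniz cohomology]{On the Gelfand-Fuks problem for Leibniz cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in all degrees, the Leibniz cohomology with trivial coefficients of the Lie algebra of vector fields on a manifold or on a smooth complex affine variety. It is the cohomology of an explicit differential graded Leibniz algebra built from the de Rham complex and the characteristic classes of the tangent bundle. This is the Leibniz analogue of the theorems of Haefliger, of Bott and Segal, and of Hennion and Kapranov. When the characteristic classes vanish, we express the Poincar\'e series through configuration spaces. In particular, we obtain explicit rational series for formal vector fields in any number of variables, for vector fields on the circle, and for the Witt algebra.
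\end{abstract}


\maketitle

\section*{Introduction}

In \cite{FW}, Feldvoss and Wagemann prove that the Leibniz cohomology of a finite-dimensional semi-simple Leibniz algebra in characteristic zero, with finite-dimensional coefficients, vanishes above degree one. With trivial coefficients it vanishes in all positive degrees. They also apply their tools to the Witt algebra, with adjoint coefficients and in low degrees. For Lie algebras of vector fields, the basic examples of infinite-dimensional simple Lie algebras, the cohomology with trivial coefficients is far from zero, and the problem is to compute it.

For Chevalley-Eilenberg cohomology this problem is solved. Gelfand and Fuks \cite{GF2} treated the Lie algebra $W_n$ of formal vector fields in $n$ variables. Haefliger \cite{Ha} and Bott and Segal \cite{BS} treated manifolds, and Hennion and Kapranov \cite{HK} treated smooth affine varieties, with no continuity condition on the cochains. The Leibniz version was proposed by Lodder \cite{Lo} as a non-commutative Gelfand-Fuks theory. He reduced the case of $\R^n$ to that of $W_n$ and computed $\HL^\bullet(W_1)$. Frabetti and Wagemann \cite{FrW} then extended the diagonal and order filtrations of \cite{GF1} to Leibniz cochains and found new generators in the diagonal Leibniz cohomology of the circle. For the Witt algebra, degree two goes back to Loday and Pirashvili \cite{LP1}. We know of no computation in all degrees for any closed manifold of positive dimension, for the Witt algebra, or for $W_n$ with $n\ge2$.

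Our main result is Theorem \ref{main}. For every $n$ we write down a differential graded Leibniz algebra $N_1$, with finite-dimensional components, such that
$$\HL^q(\Vect(M))\cong\HL_q(\Omega^\bullet(M)\otimes_\tau N_1)^*$$
for all $q$. Here $M$ is any $n$-dimensional manifold with finite Betti numbers or any $n$-dimensional smooth complex affine variety. The twist $\tau$ is given by the Pontryagin or Chern forms of $M$. It follows that these spaces are finite dimensional and depend only on $n$, the homotopy type, and the characteristic classes (see Corollary \ref{invariance}).

If the characteristic classes vanish, as they do for spheres, Lie groups, and all manifolds of dimension at most three, Theorem \ref{series} gives a closed formula for the Poincar\'e series. It is a counterpart of the description of Gelfand-Fuks cohomology by configuration spaces due to Cohen and Taylor \cite{CT}. It yields $\HL^\bullet(W_n)$ for every $n$ (see Example A). For the circle and for the Witt algebra the series is
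$$\frac{1-t+t^2}{1-t-t^3}=1+t^2+2t^3+2t^4+3t^5+5t^6+7t^7+\cdots$$
(see Example B). When the characteristic classes do not vanish, we obtain the model but no closed formula.

The proof has three steps. We first construct maps between Leibniz complexes by a series modelled on Chen's iterated integrals \cite{Ch}. Pirashvili's filtration \cite{P}, the tool behind \cite[Theorem 2.6]{FW}, shows when such a map is a quasi-isomorphism (see Theorem \ref{comparison}). Next, we produce such a map from Bott's equivariant characteristic forms \cite{B}, taken in the Weil algebra to first order. For formal vector fields, its behavior is controlled by a theorem of Gelfand, Feigin, and Fuks \cite{GFF}, extended by Khoroshkin \cite{Kh}. Finally, we pass from points to $M$ with the diagonal filtration of \cite{GF1}, described by modules over differential operators in the spirit of \cite{HK}. The global theorems of \cite{Ha}, \cite{BS}, and \cite{HK} are not used.

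Throughout, $\F$ is $\R$ or $\C$, and ``dg'' stands for differential graded. Differentials have degree one, and the Koszul sign rule applies. An element of degree $-q$ has {\em homological degree\/} $q$, and Poincar\'e series record homological degrees. The suspension $s$ raises the homological degree by one. Tensor products without a subscript are over $\F$.

\section{Preliminaries}\label{prelim}

A {\em pair\/} $(\hf,\mf)$ consists of a dg Lie algebra $\hf$, a dg $\hf$-module $\mf$, and a morphism $\mu:\mf\to\hf$ of dg $\hf$-modules (cf.\ \cite{LP2}). The product $\mu(x)\cdot y$ makes $\mf$ a dg left Leibniz algebra. Let $U=U(\hf,\mf)$ be the dg algebra generated by the enveloping algebra $U(\hf)$ and by $s\mf$, with
$$[a,sx]=(-1)^{|a|}s(a\cdot x)\,,\qquad d(sx)=\mu(x)-s(dx)\qquad(a\in\hf,\ x\in\mf)\,.$$
It is a dg Hopf algebra in which $\hf$ and $s\mf$ are primitive, and $U=T(s\mf)\otimes U(\hf)$ as a graded space. For a dg $\hf$-module $X$ put
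$$\CL_\bullet(\mf,X):=U\otimes_{U(\hf)}X=T(s\mf)\otimes X\,.$$
The complex $\CL_\bullet(\mf):=\CL_\bullet(\mf,\F)=U/U\hf$ is Loday's complex of the Leibniz algebra $\mf$, and its homology is $\HL_\bullet(\mf)$. Filtering by word length shows that $\HL_\bullet$ is invariant under quasi-isomorphisms of dg Leibniz algebras. Separating the last letter gives
\begin{equation}\label{last}
\CL_\bullet(\mf)=\F\oplus\CL_\bullet(\mf,s\mf)\,.
\end{equation}

An ordinary Lie algebra $\gf$ gives the pair $(\gf,\gf)$ with $\mu$ the identity. We abbreviate $T:=\CL_\bullet(\gf)$. Its differential is
$$\partial(sx_1\cdots sx_q)=\sum_{i<j}(-1)^{i-1}sx_1\cdots\widehat{sx_i}\cdots s[x_i,x_j]\cdots sx_q\,.$$
Up to sign, the transpose of $\partial$ is the coboundary operator of \cite{FW} for trivial coefficients, and it defines $\HL^\bullet(\gf)$. The graded symmetric algebra $S:=S(s\gf)$ is a quotient dg coalgebra of $T$, namely the Chevalley-Eilenberg complex.

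Let $\Delta$ be the unshuffle coproduct of $T$. On non-empty words write $\Delta=\Delta_\prec+\Delta_\succ$, according to whether the last letter goes to the left or to the right factor. The map $\Delta_\succ$ is the coaction of $T$ on $\CL_\bullet(\gf,s\gf)$ induced by the coproduct of $U$. Hence it is a chain map, and so is its flip $\Delta_\prec$.

A {\em cochain\/} with values in a complex $V$ is an element $f\in\Hom(T,V)$, and $df:=d\circ f-(-1)^{|f|}f\circ\partial$. We call $f(1)$ the {\em constant term\/} and put $\overline{f}:=f-f(1)$. A cochain is {\em reduced\/} if its constant term is zero, and {\em alternating\/} if it factors through $S$. If $V$ is a dg algebra, then $\Delta$, $\Delta_\succ$, and $\Delta_\prec$ define products $fg$, $f\succ g$ (for reduced $g$), and $f\prec g$ (for reduced $f$), as in \cite{L}. The differential is a derivation of all three. Following the last letter through an iterated coproduct gives, for reduced $g$,
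\begin{equation}\label{dend}
\begin{gathered}
fg=f\succ g+\overline{f}\prec g\,,\qquad(ff')\succ g=f\succ(f'\succ g)\,,\\
(f\succ g)\prec f'=f\succ(g\prec f')\,.
\end{gathered}
\end{equation}

Now let $\Omega$ be a commutative dg algebra. Let $B$ be the algebra of alternating $\Omega$-valued cochains. Let $J$ be the complex of reduced cochains that are alternating in all arguments but the last. It is a $B$-module via $\succ$, and $b\mapsto\overline{b}$ is a derivation from $B$ to $J$. With a symbol $\epsilon$ of degree one we obtain a commutative dg algebra
$$A(\gf,\Omega):=B\oplus\epsilon J\,,\qquad(\epsilon J)^2=0\,,\qquad d(b+\epsilon j)=db+\epsilon(\overline{b}-dj)\,.$$
For $\Omega=\F$ we have $B=\CCE^\bullet(\gf)$ and $\epsilon J=\CCE^{\bullet-2}(\gf,\gf^*)$. Thus $A(\gf,\F)$ is the Weil algebra of $\gf$ modulo the terms of symmetric degree at least two.

The Lie algebra $W_n$ is linearly compact. For such an algebra, cochains are understood to be continuous and tensor products to be completed. Linearly compact spaces are dual to vector spaces, so the usual homological algebra, including the K\"unneth formula, applies to them.

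\section{A comparison theorem for Leibniz homology}\label{comp}

Let $\gf$ be a Lie algebra, and let $(\hf,\mf)$ be a pair. A {\em twisting system\/} from $\gf$ to $(\hf,\mf)$ consists of two reduced cochains. The first, $\xi$, has degree one, takes values in $\hf$, and is alternating. The second, $\omega$, has degree zero, takes values in $\hf\oplus s\mf$, and is alternating in all arguments but the last. They are required to satisfy
\begin{equation}\label{twist}
d\xi+\xi\xi=0\,,\qquad\xi=d\omega+\xi\succ\omega-\omega\prec\xi
\end{equation}
in $\Hom(T,U)$. The quadratic terms are commutators, so these equations only involve the complex $\hf\oplus s\mf$ and the action of $\hf$ on it.

\begin{lem}\label{chen}
There is a unique $G\in\Hom(T,U)$ with $G=1+G\succ\omega$, and it satisfies $dG=G\xi$. In particular, $G$ induces a chain map $\Phi:\CL_\bullet(\gf)\to\CL_\bullet(\mf)$.
\end{lem}

\begin{proof}
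The equation determines $G$ by induction on word length. We have $dG=dG\succ\omega+G\succ d\omega$, and (\ref{dend}) gives
$$G\xi=G\succ\xi+(G\succ\omega)\prec\xi=G\succ(\xi+\omega\prec\xi)\,.$$
Therefore $H:=dG-G\xi$ satisfies
$$H=dG\succ\omega-G\succ(\xi\succ\omega)=H\succ\omega\,.$$
Another induction on word length yields $H=0$. Since $G\xi$ takes values in $U\hf$, the last assertion follows.
\end{proof}

The next lemma is the argument of \cite{P} and \cite[Theorem 2.6]{FW}. We need it for modules up to homotopy.

\begin{lem}\label{pirashvili}
Let $X$ be a graded space whose homological degrees are bounded below. Let $\theta:S\otimes X\to X$ be a map such that $\partial\otimes1+(1\otimes\theta)(\Delta\otimes1)$ is a differential on $K:=T\otimes X$. If the quotient complex $S\otimes X$ is acyclic, then so is $K$.
\end{lem}

\begin{proof}
For $p\ge0$, let $F_p\subseteq K$ be spanned by the elements $uzv\otimes x$, where $z$ is a commutator $[sa,sb]$ and $u,v$ are words with $u$ of length at most $p$. Put $F_{-1}:=0$. The union of the $F_p$ is the kernel of $K\to S\otimes X$.

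The element $z$ is primitive, and $dz=s[a,b]+s[b,a]=0$ in $U(\gf,\gf)$. Moreover, the span of these commutators is stable under $\gf$, and $\theta$ kills every word that contains one. Consequently, each term of the differential of $uzv\otimes x$ either removes letters from $u$, and then lies in $F_{p-1}$, or acts on $v\otimes x$ alone. So $F_p$ is a subcomplex. The quotient $F_p/F_{p-1}$ is the tensor product of $K$ with a vector space in homological degree $p+2$.

Suppose that $K$ has no homology in degrees below $m$, which is true for small $m$. Then the kernel has none below $m+2$, and hence neither has $K$.
\end{proof}

For a dg $\hf$-module $X$, let $T\otimes_\xi X$ be $T\otimes X$ with the differential
$$d_\xi(w\otimes x):=\partial w\otimes x+(-1)^{|w|}w\otimes dx+\sum(-1)^{|w'|}w'\otimes\xi(w'')\cdot x\,,$$
where $\Delta w=\sum w'\otimes w''$. Its square vanishes by (\ref{twist}), and it descends to a quotient $S\otimes_\xi X$.

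Let $\eta$ be the component of $\omega$ in $s\mf$. The corresponding component of (\ref{twist}) says that
$$\eta_*:=(1\otimes\eta)\Delta_\succ:\CL_\bullet(\gf,s\gf)\to T\otimes_\xi s\mf$$
is a chain map. As $\eta$ is alternating in all arguments but the last, $\eta_*$ descends to
\begin{equation}\label{ce}
\CCE_\bullet(\gf,s\gf)\to S\otimes_\xi s\mf\,.
\end{equation}

\begin{thm}\label{comparison}
Let $\gf$ be linearly compact. Let $\hf$ and $\mf$ be concentrated in positive homological degrees, with finite-dimensional components. If {\rm(\ref{ce})} is a quasi-isomorphism, then so is $\Phi$.
\end{thm}

\begin{proof}
Lemma \ref{pirashvili} applies to the cone of $\eta_*$, so $\eta_*$ is a quasi-isomorphism. The equation $dG=G\xi$ shows that
$$G_*:T\otimes_\xi s\mf\to U\otimes_{U(\hf)}s\mf\,,\qquad w\otimes x\mapsto G(w)\otimes x\,,$$
is a chain map. Since $G=1+G\succ\omega$, the decomposition (\ref{last}) identifies $\Phi$ with $\mathrm{id}_\F\oplus G_*\eta_*$. Thus the cones of $\Phi$ and $G_*$ have the same homology.

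As a graded space, the cone of $G_*$ is $\mathrm{Cone}(\Phi)\otimes s\mf$. Filter it by the homological degree of the first factor. Every term of the differential in which $\hf$ acts on the second factor lowers this degree by at least two, because $\hf$ lives in positive degrees. We obtain a first quadrant spectral sequence
$$E^2=\HCE_\bullet(\mathrm{Cone}(\Phi))\otimes\HCE_\bullet(s\mf)\ \Longrightarrow\ \HCE_\bullet(\mathrm{Cone}(\Phi))\,.$$
As $s\mf$ lives in positive degrees, there can be no lowest degree in which $\mathrm{Cone}(\Phi)$ has homology.
\end{proof}

\section{Characteristic classes and formal vector fields}\label{formal}

From now on $M$ has dimension $n\ge1$, we put $\gf:=\Vect(M)$, and we work in one of two settings.
\begin{itemize}
\item[(S)] $M$ is a smooth manifold with finite total Betti number, and $\F=\R$. Functions, forms, and vector fields are smooth. Leibniz cochains are continuous, so that $q$-cochains are compactly supported distributional sections on $M^q$.
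\item[(A)] $M$ is a smooth complex affine variety, and $\F=\C$. Functions, forms, and vector fields are regular. Leibniz cochains are arbitrary multilinear forms.
\end{itemize}
We write $\Oc(M)$ for the functions and $\Omega$ for the de Rham algebra, whose cohomology is $\HCE^\bullet(M):=\HCE^\bullet(M,\F)$.

Fix a torsion-free connection $\nabla$ on the tangent bundle. In (A) one exists because $M$ is affine. Let $\gamma_i\in\Omega^{2i}$ ($1\le i\le n$) be the coefficients of the characteristic polynomial of its curvature. Up to non-zero factors they represent the Chern classes in (A). In (S) the $\gamma_{2i}$ represent the Pontryagin classes, and the other $\gamma_i$ are exact.

Let $P:=\F[c_1,\dots,c_n]$, where $c_i$ has weight $i$ and degree $2i$. Let $P_m$ be its component of weight $m$, and let $P_{\le m}$ be the quotient by all higher weights.

Let $\Ac\subseteq A(\gf,\Omega)$ be the subalgebra of those cochains that are differential operators in each argument and vanish on all long words. Choose coordinates at a point $x\in M$. Expanding vector fields at $x$ and evaluating forms at $x$ gives a morphism $\ev_x:\Ac\to A(W_n,\F)$.

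The projection of $W_n$ onto the linear vector fields $\gl_n$ is a connection in the Weil algebra of $W_n$. We call its Chern elements, and their Chern-Simons transgressions, the {\em standard elements\/} of $A(W_n,\F)$.

\begin{lem}\label{bott}
There are elements $\tilde c_i,\tilde h_i\in\Ac$ of degrees $2i$ and $2i-1$ such that:
\begin{enumerate}
\item[{\rm(a)}] $d\tilde h_i=\tilde c_i-\gamma_i$, and the constant term of $\tilde c_i$ is $\gamma_i$.
\item[{\rm(b)}] Monomials of weight $n+1$ in the $\tilde c_i$ lie in $\epsilon J$, and those of higher weight vanish.
\item[{\rm(c)}] In suitable coordinates at any point $x$, the elements $\ev_x\tilde c_i$ and $\ev_x\tilde h_i$ are the standard ones.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ be the tautological cochain $sy\mapsto y$, and put $w:=\epsilon v$. Then $\nabla v$ is an element of degree one of $\Ac$ with values in the endomorphisms of the tangent bundle. So $\nabla-\nabla v$ is a connection over $\Ac$. Let $\tilde c_i$ be the coefficients of the characteristic polynomial of its curvature, and let $\tilde h_i$ be the Chern-Simons elements that compare it with $\nabla$. This gives (a).

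Part (b) is a local statement. In local coordinates, which are \'etale in (A), we have
$$dv^i=dx^k\,\partial_kv^i-v^k\,\partial_kv^i+w^i\,,$$
with summation over repeated indices, together with the partial derivatives of this identity. Put $e^k:=dx^k-v^k$. The connection matrix is
$$a^i_j=b^i_j+\Gamma^i_{kj}e^k\,,\qquad\text{where}\quad b^i_j:=-\partial_jv^i\,.$$
We compute
$$de^i=-e^k\partial_kv^i-w^i\,,\qquad(db+bb)^i_j=-e^k\partial_k\partial_jv^i-\partial_jw^i\,.$$
Hence the ideal $\mathcal I:=(e^1,\dots,e^n)+\epsilon J$ is stable under $d$ and contains the entries of $da+aa$. The $n$ elements $e^k$ are odd, and $(\epsilon J)^2=0$. Therefore $\mathcal I^{n+1}\subseteq\epsilon J$ and $\mathcal I^{n+2}=0$.

For (c), take coordinates in which the $\Gamma^i_{kj}$ vanish at $x$. Then $\ev_x$ sends the matrix of $\nabla$ to zero, and it sends $a$ to $(-\partial_jv^i(0))$, the projection onto $\gl_n$.
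\end{proof}

Let $\Lambda:=\Lambda(h_1,\dots,h_n)$, with $|h_i|=2i-1$, and put $dh_i=c_i$ in $\Lambda\otimes P_{\le n+1}$. The standard elements define a morphism $\Lambda\otimes P_{\le n+1}\to A(W_n,\F)$.

\begin{lem}\label{gff}
This morphism induces quasi-isomorphisms
$$\Lambda\otimes P_{\le n}\to\CCE^\bullet(W_n)\qquad\text{and}\qquad\Lambda\otimes P_{n+1}\to\epsilon J=\CCE^{\bullet-2}(W_n,W_n^*)\,.$$
\end{lem}

\begin{proof}
The first assertion, and the equality $\HCE^\bullet(W_n,\gl_n)=P_{\le n}$, are the theorem of Gelfand and Fuks (see \cite{GF2} or \cite[Section 2.2]{Fu}). We also use that
$$\HCE^q(W_n,\gl_n;S^mW_n^*)=0\qquad\text{for }m\ge1\text{ and }q\ne2n\,.$$
This is proved in \cite{GFF} for $m=1$ and in \cite{Kh} for all $m$.

The Chern elements identify $P$ with the cohomology of the $\gl_n$-basic part of the Weil algebra of $W_n$. Filter this basic part by the symmetric degree $m$. The first term of the spectral sequence consists of the spaces $\HCE^q(W_n,\gl_n;S^mW_n^*)$, placed in total degree $q+2m$. It is concentrated in even degrees, and only $m=1$ contributes to degree $2n+2$. So $P_{n+1}\to\CCE^{\bullet-2}(W_n,\gl_n;W_n^*)$ is a quasi-isomorphism.

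The transgressions restrict to generators of the exterior algebra $\HCE^\bullet(\gl_n)$. The second assertion now follows from the Hochschild-Serre spectral sequence of the reductive subalgebra $\gl_n$ (see \cite{HS}).
\end{proof}

Let $V$ be the span of the monomials $h_{i_1}\cdots h_{i_k}c_{j_1}\cdots c_{j_l}$ with $k,l\ge1$ and
$$i_1<\dots<i_k\,,\qquad i_1\le j_1\le\dots\le j_l\,,\qquad m\le n<m+i_1\,,$$
where $m:=j_1+\dots+j_l$. By a theorem of Vey, these monomials and $1$ represent a basis of the cohomology of $\Lambda\otimes P_{\le n}$ (see \cite{Go}). Call such a monomial {\em variable\/} if $m+i_1=n+1$, and {\em rigid\/} otherwise.

In $\Lambda\otimes P_{\le n+1}$ the rigid monomials are cycles. A variable monomial has the differential $h_{i_2}\cdots h_{i_k}c_{i_1}c_{j_1}\cdots c_{j_l}$, and these differentials are linearly independent.

The product of two elements of $V$ vanishes in $\Lambda\otimes P_{\le n+1}$. Indeed, we always have $2m\ge m+i_1\ge n+1$. So a non-zero product would require $m=i_1=(n+1)/2$ for both factors, and then both contain $h_{(n+1)/2}$.

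We thus have two finite-dimensional dg algebras $R_\nu$ with ideals $I_\nu$:
\begin{align*}
R_1&:=P_{\le n+1}\,,&I_1&:=P_{n+1}\,,\\
R_2&:=\F\oplus V\oplus I_2\,,&I_2&:=\Lambda\otimes P_{n+1}\,.
\end{align*}
In both cases $I_\nu$ is killed by $d$ and by the augmentation ideal of $R_\nu$.

Lemma \ref{bott} gives a morphism $\phi:R_1\to\Ac$, $c_i\mapsto\tilde c_i$. If $\gamma_i=d\beta_i$ for all $i$, then $h_i\mapsto\tilde h_i+\beta_i$ extends it to $\Lambda\otimes P_{\le n+1}$, and we also obtain $\phi:R_2\to\Ac$. Whenever we use $\nu=2$ on $M$, we assume that the $\gamma_i$ are exact. In both cases $\phi(I_\nu)\subseteq\epsilon J$, and $\ev_x\circ\phi$ is given by the standard elements.

Next, we apply Quillen's construction \cite{Q}. Let $\alpha$ run through the monomial basis of the augmentation ideal of $R_\nu$. Form the free graded Lie algebra on generators $x_\alpha$ of degree $1-|\alpha|$. Give it the differential for which $\Xi:=\sum\alpha\otimes x_\alpha$ satisfies $d\Xi+\frac12[\Xi,\Xi]=0$.

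The $x_\alpha$ with $\alpha\notin I_\nu$ generate a dg subalgebra $\lf_\nu$, and $dx_\alpha\in\lf_\nu$ for $\alpha\in I_\nu$. For the latter $\alpha$ write $x_\alpha=sy_\alpha$, and let $Y_\nu$ be the span of the $y_\alpha$. We define a pair $(\lf_\nu,N_\nu)$ by
$$N_\nu:=U(\lf_\nu)\otimes Y_\nu\,,\qquad dy_\alpha:=0\,,\qquad\mu(y_\alpha):=dx_\alpha\,.$$
The algebra $\lf_\nu$ lives in positive homological degrees, and $N_\nu$ in homological degrees at least $2n$.

Explicitly, $\lf_1$ has a generator $x_\alpha$ of homological degree $2m-1$ for every monomial $\alpha\in P$ of weight $m$ with $1\le m\le n$. The module $N_1$ is free on generators $y_\alpha$ of homological degree $2n$, one for every monomial of weight $n+1$. Both $dx_\alpha$ and $\mu(y_\alpha)$ are given by
$$-\frac12\sum_{\alpha'\alpha''=\alpha}[x_{\alpha'},x_{\alpha''}]\qquad(\alpha',\alpha''\ne1)\,.$$

Write $(\phi\otimes1)\Xi=\tau+\xi+\epsilon\omega$, where $\tau$ is the constant term. Since $\phi(I_\nu)\subseteq\epsilon J$, both $\tau$ and $\xi$ take values in $\Omega\otimes\lf_\nu$, and $\tau$ satisfies the Maurer-Cartan equation. For $\nu=1$ we have
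$$\tau=\sum_\alpha\alpha(\gamma_1,\dots,\gamma_n)\otimes x_\alpha\,.$$
For $\nu=2$ we have $\tau=0$, because $V$ lives in degrees greater than $2n$.

Adding the action of $\tau$ to the differentials gives a pair $(\Omega\otimes_\tau\lf_\nu,\Omega\otimes_\tau N_\nu)$. The two components of the Maurer-Cartan equation for $(\phi\otimes1)\Xi$ in $B\oplus\epsilon J$ are exactly the equations (\ref{twist}) for this pair. So $(\xi,\omega)$ is a twisting system, and Lemma \ref{chen} gives
\begin{equation}\label{global}
\Phi:\CL_\bullet(\gf)\to\CL_\bullet(\Omega\otimes_\tau N_\nu)\,.
\end{equation}

In the same way, the standard elements define a twisting system from $W_n$ to $(\lf_\nu,N_\nu)$. Taking it on each factor, and zero on words with letters from different factors, we obtain one from the product $W_n^k$ to $(\lf_\nu^k,N_\nu^k)$.

\begin{thm}\label{local}
For $\nu=1,2$ and every $k\ge1$, the map $\Phi:\CL_\bullet(W_n^k)\to\CL_\bullet(N_\nu^k)$ is a quasi-isomorphism.
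\end{thm}

\begin{proof}
We verify the hypothesis of Theorem \ref{comparison}. For $k$ factors, the map (\ref{ce}) is a direct sum of $k$ copies of the map for one factor, each tensored with $\CCE_\bullet(W_n)^{\otimes(k-1)}$. So we may assume that $k=1$.

Put $\overline{R}:=R_\nu/I_\nu$. The algebra $U(\lf_\nu)$ is dual to the bar construction of $\overline{R}$. Up to a shift, the dual of $S\otimes_\xi sN_\nu$ is therefore the two-sided bar construction of $\CCE^\bullet(W_n)$ and $I_\nu$ over $\overline{R}$. Since $\eta$ takes values in $sY_\nu$, the transpose of (\ref{ce}) is the multiplication map
$$\CCE^\bullet(W_n)\otimes^{\mathbf L}_{\overline{R}}I_\nu\to\epsilon J\,.$$

For $\nu=1$, we may replace $\CCE^\bullet(W_n)$ by the semi-free $\overline{R}$-module $\Lambda\otimes P_{\le n}$. For $\nu=2$, we may replace it by $\overline{R}$, by Vey's theorem. In both cases the map becomes $\Lambda\otimes P_{n+1}\to\epsilon J$, which is a quasi-isomorphism by Lemma \ref{gff}.
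\end{proof}

\noindent {\bf Remark.} The Quillen constructions of $P_{\le n}$ and $P_{\le n+1}$ are Lie models of the skeleta of $BU(n)$ of dimensions $2n$ and $2n+2$. Hence Theorem \ref{local} identifies $\HL^\bullet(W_n)$ with the cohomology of the homotopy fibre of the inclusion of the first skeleton in the second. We shall not use this.

\section{Cohomology of Lie algebras of vector fields}\label{globalsec}

We identify a vector bundle $\Ec$ on $M^q$ with its module of sections. Let $\Ec'$ be its continuous dual in (S) and its full linear dual in (A). In (A), a functional is said to be supported on a closed set if it kills $\mathcal J^m\Ec$ for some $m$, where $\mathcal J$ is the ideal of that set.

A surjection $\sigma:\{1,\dots,q\}\to\{1,\dots,r\}$ defines a diagonal embedding $\delta_\sigma:M^r\to M^q$. We need two facts about supports.
\begin{enumerate}
\item[(i)] A functional supported on $\delta_\sigma(M^r)$ kills $\mathcal J^m\Ec$ for some $m$, where $\mathcal J$ is the ideal of this diagonal.
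\item[(ii)] If $Z$ and $Z'$ are unions of diagonals, then a functional supported on $Z\cup Z'$ is a sum of functionals supported on $Z$ and on $Z'$.
\end{enumerate}
In (A), fact (i) is the definition, and (ii) follows from the Artin-Rees lemma. In (S), fact (i) holds because compactly supported distributions have finite order \cite[Chapitre III]{Sch}. Fact (ii) is \L ojasiewicz's theorem on regularly situated sets \cite[Chapter VII, \S1]{Ma}. It applies because $Z$ and $Z'$ are locally finite unions of linear subspaces.

A {\em local operator along $\sigma$\/} is a differential operator of bounded order on $M^q$, followed by restriction along $\delta_\sigma$ and a bundle map. Composites of local operators are local. A sum of local operators along different surjections determines its summands, as one sees at the points of $M^r$ with distinct coordinates.

A {\em local complex\/} $K$ is a chain complex in non-negative homological degrees whose terms are finite direct sums of bundles on various $M^q$ with $q\ge1$, and whose differential has sums of local operators as its components. Let $\Cc_k(K)$ be the cochain complex of sums of local operators from $K$ to $\Oc(M^k)$.

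\begin{pro}\label{localization}
Let $K$ be a local complex. If $\Cc_k(K)$ is contractible as a complex of $\Oc(M^k)$-modules for every $k\ge1$, then $K'$ is acyclic.
\end{pro}

\begin{proof}
Let $\Sigma_k\subseteq M^q$ be the set of points with at most $k$ distinct coordinates. The functionals supported on the sets $\Sigma_k$ form a subcomplex $F_k$ of $K'$. This filtration is finite in each degree, and $F_0=0$. So it suffices to prove that $F_k/F_{k-1}$ is acyclic.

Put $\Oc:=\Oc(M^k)$, and let $\Dc$ be the ring of differential operators of bounded order on $M^k$. Then $\Cc:=\Cc_k(K)$ is a complex of left $\Dc$-modules. Let $\Nc$ be the quotient of the right $\Dc$-module $\Oc'$ by the functionals supported on $\Sigma_{k-1}$. We claim that composition induces an isomorphism of complexes
\begin{equation}\label{graded}
(\Nc\otimes_\Dc\Cc)_{\Sy_k}\cong F_k/F_{k-1}\,.
\end{equation}

Consider a bundle $\Ec$ on $M^q$ and a surjection $\pi:\{1,\dots,q\}\to\{1,\dots,k\}$. Let $\mathcal J$ be the ideal of $\delta_\pi(M^k)$. A section of $\pi$ turns $\Ec_m:=\Ec/\mathcal J^m\Ec$ into a vector bundle on $M^k$. The local operators from $\Ec$ to $\Oc$ along $\pi$ form the union of the projective $\Dc$-modules $\Dc\otimes_\Oc\Hom_\Oc(\Ec_m,\Oc)$. In particular, the terms of $\Cc$ are flat over $\Dc$ and over $\Oc$.

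Tensoring this union with $\Oc'$ gives $\bigcup_m\Ec_m'$. By (i), this is the space of functionals on $\Ec$ supported on $\delta_\pi(M^k)$. Tensoring with $\Nc$ gives its quotient by the functionals supported on $\delta_\pi(M^k)\cap\Sigma_{k-1}$.

Two different diagonals of this kind meet only inside $\Sigma_{k-1}$. Hence, by (ii), the contribution of $\Ec$ to $F_k/F_{k-1}$ is the direct sum of these quotients over the diagonals. The group $\Sy_k$ acts freely on the surjections $\pi$, and its orbits are the diagonals. This proves (\ref{graded}).

By hypothesis, the modules of cocycles $Z^d$ of $\Cc$ are $\Oc$-direct summands of the $\Cc^d$, so they are flat over $\Oc$. Let $\Theta$ be the tangent bundle of $M^k$. The Spencer resolution $\Dc\otimes_\Oc\Lambda^\bullet\Theta\otimes_\Oc Z^d$ shows that $Z^d$ has flat dimension at most $nk$ over $\Dc$. The exact sequences $0\to Z^d\to\Cc^d\to Z^{d+1}\to0$ then give
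$$\Tor_1^\Dc(\Nc,Z^d)\cong\Tor_{nk+1}^\Dc(\Nc,Z^{d+nk})=0\,.$$
So $\Nc\otimes_\Dc\Cc$ is acyclic, and so is its complex of $\Sy_k$-coinvariants.
\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $M$ be as in {\rm(S)} or {\rm(A)}. Then for every $q\ge0$ there is an isomorphism
$$\HL^q(\Vect(M))\cong\HL_q(\Omega\otimes_\tau N_1)^*\,.$$
If all $\gamma_i$ are exact, then also $\HL^q(\Vect(M))\cong\HL_q(\Omega\otimes N_2)^*$.
\end{thm}

\begin{proof}
Put $N:=N_\nu$ and $\mf:=\Omega\otimes_\tau N$. The proof has three steps.

First, we regard (\ref{global}) as a map of local complexes. Discard the empty word. In (S), also replace each tensor power of $\gf$ or $\Omega$ by the sections of the external tensor product on the corresponding power of $M$. Since $s\mf$ lives in homological degrees at least $n+1$, we obtain two local complexes $K^\gf$ and $K^\mf$.

The element $G(sx_1\cdots sx_q)$ is a finite sum of products of values of $\omega$ on the blocks of a partition of the arguments. These values are polydifferential. To reduce modulo $U\hf$, where $\hf:=\Omega\otimes_\tau\lf_\nu$, one commutes the factors in $\hf$ to the right, and each commutator multiplies two forms. So the components of $\Phi$ are sums of local operators, and the cone $K$ of $\Phi:K^\gf\to K^\mf$ is a local complex.

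Second, we show that $\Cc_k(K)$ is contractible. Consider the fibres at a point $(x_1,\dots,x_k)$ of $M^k$, which is a closed point in (A). Choose coordinates at each $x_i$ as in Lemma \ref{bott}\,(c).

The fibre of $\Cc_k(K^\gf)$ is a direct summand of the continuous Leibniz cochain complex of $W_n^k$. It is spanned by the components in which each of the $k$ factors occurs. The fibre of $\Cc_k(K^\mf)$ is the analogous summand for $\prod_i\widehat\Omega_{x_i}\otimes_\tau N$, where $\widehat\Omega_{x_i}$ is the formal de Rham algebra. The map between them is induced by the product of the Taylor expansions of our twisting system.

Give a functional of order $l$ on vector fields the weight $l-1$, and a functional of order $l$ on $a$-forms the weight $l+a$. Extend weights additively to tensor products. This defines increasing exhaustive filtrations $E_w$ of both complexes by subcomplexes of vector bundles of finite rank.

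For $w>0$ the quotient $E_w/E_{w-1}$ is acyclic in every fibre. For $K^\gf$, the fibre is a summand of an eigenspace of the Euler field $e\in W_n^k$ with non-zero eigenvalue. The action of $e$ is null-homotopic, since $\partial(se\cdot u)+se\cdot\partial u=e\cdot u$ for every word $u$. For $K^\mf$, the twist disappears in the quotient, and acyclicity follows from the formal Poincar\'e lemma after filtering by word length.

A bounded below cochain complex of vector bundles that is acyclic in every fibre is contractible. It follows that both complexes are $\Oc(M^k)$-linearly homotopy equivalent to their subcomplexes $E_0$.

The subcomplex $E_0$ of $\Cc_k(K^\mf)$ consists of the functionals that factor through evaluation of forms at the $x_i$. On each fibre, the map from this subcomplex to $\Cc_k(K^\gf)$ is therefore a direct summand of the transpose of the map in Theorem \ref{local}. So it is a quasi-isomorphism. Thus $\Cc_k(K)$ is homotopy equivalent to a bounded below complex of vector bundles that is acyclic in every fibre, and hence it is contractible.

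Third, Proposition \ref{localization} shows that $(K^\mf)'\to(K^\gf)'$ is a quasi-isomorphism. This finishes the proof in (A).

In (S), it remains to compare $(K^\mf)'$ with the linear dual of the uncompleted complex. Filter both by word length, and filter the graded pieces by form degree. These filtrations are finite in each degree. In word length $r$, both second terms are the dual of $(\HCE^\bullet(M)\otimes\HCE_\bullet(sN))^{\otimes r}$. This follows from de Rham's theorem for compactly supported currents on $M^r$ and the K\"unneth formula. So restriction is a quasi-isomorphism.
\end{proof}

\begin{cor}\label{invariance}
Let $M$ be as in {\rm(S)} or {\rm(A)}.
\begin{enumerate}
\item[{\rm(a)}] Every space $\HL^q(\Vect(M))$ is finite dimensional.
\item[{\rm(b)}] $\HL^q(\Vect(M))=0$ for $1\le q\le n$, and $\HL^{n+1}(\Vect(M))\cong\HCE_n(M)\otimes P_{n+1}$.
\item[{\rm(c)}] The dimensions of these spaces depend only on $n$ and on the homotopy type of $M$ together with its real Pontryagin classes in {\rm(S)}, or its Chern classes in {\rm(A)}.
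\end{enumerate}
\end{cor}

\begin{proof}
Put $\mf:=\Omega\otimes_\tau N_1$. The homology of $s\mf$ is finite dimensional in each degree and lives in positive degrees, so (a) follows by filtering by word length.

The complex $s\mf$ starts in homological degree $n+1$, and longer words have degree at least $2n+2\ge n+3$. Moreover, $(N_1)_{2n+1}=x_{c_1}Y_1$ consists of cycles, and $\tau$ has form degree at least two. Hence $\HL_{n+1}(\mf)=\HCE_n(\mf)=\HCE^n(M)\otimes Y_1$. This gives (b).

For (c), in (A) we first replace $\Omega$ by the smooth complex-valued forms, using Grothendieck's comparison theorem. Any quasi-isomorphism between such algebras of forms induces one of the twisted Leibniz algebras, as the filtration by form degree shows. This applies to the pull-back along a smooth homotopy equivalence.

It remains to compare the forms $\gamma_i$ with cohomologous forms $\gamma_i+d\beta_i$. The algebra $\Omega[t,dt]$ vanishes above degree $2n+1$. So $c_i\mapsto\gamma_i+d(t\beta_i)$ defines a morphism $P_{\le n}\to\Omega[t,dt]$, and hence a twist of $\Omega[t,dt]\otimes N_1$. Evaluation at $t=0$ and at $t=1$ gives the required quasi-isomorphisms.
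\end{proof}

\section{Poincar\'e series}\label{poincare}

In this section we evaluate the second model of Theorem \ref{main}. The first lemma is a formula of Golod type.

\begin{lem}\label{golod}
Let $(\hf,\mf)$ be a pair in positive homological degrees whose homology is finite dimensional in each degree. Suppose that $\hf=\bigoplus_{w\ge1}\hf_w$ has an additional grading as a dg Lie algebra. Suppose also that there is a derivation $\lambda:\hf\to\mf$, commuting with $d$, such that $\mu\lambda$ is multiplication by $w$ on $\hf_w$. Let $z$ and $z'$ be the Poincar\'e series of $\HCE_\bullet(\hf)$ and $\HCE_\bullet(\hf,s\mf)$. Then $\HL_\bullet(\mf)$ has the Poincar\'e series $z/(z-z')$.
\end{lem}

\begin{proof}
Define $\hf\to U[t,dt]$ by
$$a\mapsto t^wa+t^{w-1}dt\,s\lambda(a)\qquad(a\in\hf_w)\,.$$
This map commutes with $d$ because $\mu\lambda(a)=wa$. It preserves brackets because $\lambda$ is a derivation. It is the inclusion at $t=1$ and zero at $t=0$. So the right $\hf$-module $U$ is connected by quasi-isomorphisms to the complex $U$ with trivial action.

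The word length filtration shows that $U$ is semi-free over $U(\hf)$. Hence for every dg $\hf$-module $X$ we have
$$\CL_\bullet(\mf,X)\simeq U\otimes^{\mathbf L}_{U(\hf)}X\simeq U\otimes\CCE_\bullet(\hf,X)\,.$$
Let $u$ and $p$ be the Poincar\'e series of $\HCE_\bullet(U)$ and $\HL_\bullet(\mf)$. Taking $X=\F$ gives $p=uz$. Taking $X=s\mf$ and using (\ref{last}) gives $p-1=uz'$. Now eliminate $u$.
\end{proof}

Let $\Sigma\subseteq M^k$ be the set of points with two equal coordinates, which is empty for $k\le1$. The next lemma is known (cf.\ \cite{CT} and \cite{Ge}), and we recall the argument. We write $L(-)$ for the free graded Lie algebra, and we give $\HCE^a$ the homological degree $-a$.

\begin{lem}\label{conf}
For a graded vector space $E$ there is a natural isomorphism
$$\HCE_\bullet(\Omega\otimes L(s^{-1}E))\cong\bigoplus_{k\ge0}\HCE^\bullet(M^k,\Sigma)\otimes_{\Sy_k}E^{\otimes k}\,.$$
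\end{lem}

\begin{proof}
It suffices to compute, $\Sy_k$-equivariantly, the part of the Chevalley-Eilenberg complex that is multilinear in $k$ generators. This part is a sum over the partitions of $\{1,\dots,k\}$, with one factor $\Omega$ for each block. Replace each tensor power of $\Omega$ by the smooth forms on the corresponding diagonal. We obtain the global sections of a complex of fine sheaves on $M^k$.

By the Poincar\'e lemma, its stalk at a point is quasi-isomorphic to a tensor product of multilinear parts of $\CCE_\bullet(L(s^{-1}E))$, one for each maximal set of equal coordinates. Since $\HCE_\bullet(L(s^{-1}E))=\F\oplus E$, the stalk is acyclic on $\Sigma$. Off $\Sigma$ only the discrete partition contributes. So the complex resolves the extension by zero of the constant sheaf on $M^k\setminus\Sigma$.
\end{proof}

Let $v(t)$ and $r(t)$ be the sums of $t^{|\alpha|}$ over the variable and over the rigid monomials $\alpha$ of $V$, respectively. Put
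$$j(t):=(\dim P_{n+1})\,t^{2n+1}\prod_{i=1}^n(1+t^{2i-1})\,.$$
These polynomials depend only on $n$, and $\dim P_{n+1}$ is one less than the number of partitions of $n+1$.

\begin{thm}\label{series}
Let $M$ be as in {\rm(S)} with vanishing real Pontryagin classes, or as in {\rm(A)} with vanishing rational Chern classes. Let $E$ be a graded vector space with Poincar\'e series $v/(1-r/t)$. Let $z_0$ and $z_1$ be the Poincar\'e series of
$$\bigoplus_{k\ge0}\HCE^\bullet(M^k,\Sigma)\otimes_{\Sy_k}E^{\otimes k}\quad\text{and}\quad\bigoplus_{k\ge0}\HCE^\bullet(M^{k+1},\Sigma)\otimes_{\Sy_k}E^{\otimes k}\,,$$
where $\Sy_k$ permutes the first $k$ coordinates. Then
$$\sum_{q\ge0}\dim\HL^q(\Vect(M))\,t^q=\frac{(1-r/t)\,z_0}{(1-r/t)\,z_0-j\,z_1}\,.$$
\end{thm}

\begin{proof}
All products in the augmentation ideal of $R_2$ vanish, and $dR_2\subseteq I_2$. So $\lf_2$ has zero differential. It is free on $Q\oplus Q'$, where $Q$ and $Q'$ are spanned by the $x_\alpha$ with $\alpha$ variable and rigid, respectively. The restriction of $\mu$ to $Y_2$ is, up to signs, the transpose of $d:V\to I_2$. Its image is therefore $Q$.

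Let $\kf$ be the ideal of $\lf_2$ generated by $Q$. By Lazard elimination, $\kf$ is the free Lie algebra on $\widetilde Q:=T(Q')\otimes Q$, and $U(\lf_2)=U(\kf)\otimes T(Q')$. Hence $N_2$ is the free $\kf$-module on $\widetilde Y:=T(Q')\otimes Y_2$, and $\mu(\widetilde Y)=\widetilde Q$. The spaces $s\widetilde Q$ and $s\widetilde Y$ have the Poincar\'e series $v/(1-r/t)$ and $j/(1-r/t)$.

A linear section $\widetilde Q\to\widetilde Y$ of $\mu$ extends to a derivation $\lambda:\kf\to N_2$. The derivation $\mu\lambda$ is the identity on $\widetilde Q$, so it is multiplication by the bracket length. Extending $\Omega$-linearly, we can apply Lemma \ref{golod} to the pair $(\Omega\otimes\kf,\Omega\otimes N_2)$. This pair lives in homological degrees at least $n$, and its Leibniz algebra is that of Theorem \ref{main}.

Lemma \ref{conf} with $E=s\widetilde Q$ gives $z=z_0$. The part of $L(\widetilde Q\oplus\widetilde Y)$ that is linear in $\widetilde Y$ is the $\kf$-module $N_2$. Hence $\HCE_\bullet(\Omega\otimes\kf,s(\Omega\otimes N_2))$ is the part of $\HCE_\bullet(\Omega\otimes L(\widetilde Q\oplus\widetilde Y))$ that is linear in $\widetilde Y$. A second application of Lemma \ref{conf} gives $z'=jz_1/(1-r/t)$, and the formula follows.
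\end{proof}

We conclude with two families of examples.
\vspace{.3cm}

\noindent {\bf Example A.} For $M=\R^n$ we have $\HCE^\bullet(M^k,\Sigma)=0$ when $k\ge2$. So $z_0=1+v/(1-r/t)$ and $z_1=1$. By Theorems \ref{local} and \ref{main}, the algebras $W_n$ and $\Vect(\R^n)$ have the same Leibniz cohomology. Therefore
$$\sum_{q\ge0}\dim\HL^q(W_n)\,t^q=1+\frac{j}{1-r/t+v-j}\,.$$

For $n=1$ we have $v=t^3$, $r=0$, and $j=t^3+t^4$. The series is $(1+t^3)/(1-t^4)$, in agreement with \cite{Lo}.

For $n=2$, the variable monomials are $h_1c_1^2$, $h_1c_2$, $h_1h_2c_1^2$, and $h_1h_2c_2$, and the only rigid one is $h_2c_2$. Thus $v=2t^5+2t^8$, $r=t^7$, and $j=2t^5(1+t)(1+t^3)$. We obtain
$$\sum_{q\ge0}\dim\HL^q(W_2)\,t^q=1+\frac{2t^5(1+t)}{(1+t^3)(1-2t^3)}\,.$$
So the Leibniz cohomology of $W_2$ grows exponentially, although its Chevalley-Eilenberg cohomology is six-dimensional.
\vspace{.3cm}

\noindent {\bf Example B.} Let $M$ be connected of dimension one, with first Betti number $b$. Thus $M$ is the line, the circle, or any smooth complex affine curve. Then $\gamma_1=0$. The algebra $\Omega$ is quasi-isomorphic to a subalgebra $H=\F\oplus H^1$ with zero differential, where $\dim H^1=b$.

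In the proof of Theorem \ref{series}, the Lie algebra $\kf=\F x$ is abelian with $x$ in homological degree two, and $N_2=\F[x]\otimes Y_2$. Hence
$$z=\frac{1+t^3}{(1-t^2)^b}\,.$$
The module $H\otimes N_2$ is free over $\F[x]$, and $H^1\otimes x$ acts trivially on its quotient by $x$. Hence
$$z'=\frac{(t^3+t^4)(1+b/t)}{(1-t^2)^b}\,.$$
It follows from Lemma \ref{golod} that
$$\sum_{q\ge0}\dim\HL^q(\Vect(M))\,t^q=\frac{1-t+t^2}{1-t-(b-1)t^2-t^3}\,.$$

A compact Riemann surface of genus $g$ with $m\ge1$ points removed has $b=2g+m-1$. So this formula covers all Krichever-Novikov algebras of vector fields. The case $b=1$ gives the continuous Leibniz cohomology of $\Vect(S^1)$ and the algebraic Leibniz cohomology of the Witt algebra $\mathrm{Der}(\C[u,u^{-1}])$. Their common Betti numbers $b_q$ begin with $1,0,1$ and satisfy $b_q=b_{q-1}+b_{q-3}$ for $q\ge3$.

\begin{thebibliography}{GFF}

\bibitem[B]{B} R. Bott: On the characteristic classes of groups of diffeomorphisms, {\em Enseign. Math.} {\bf 23} (1977), 209--220.

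\bibitem[BS]{BS} R. Bott and G. Segal: The cohomology of the vector fields on a manifold, {\em Topology} {\bf 16} (1977), 285--298.

\bibitem[Ch]{Ch} K.-T. Chen: Iterated path integrals, {\em Bull. Amer. Math. Soc.} {\bf 83} (1977), 831--879.

\bibitem[CT]{CT} F. R. Cohen and L. R. Taylor: Computations of Gelfand-Fuks cohomology, the cohomology of function spaces, and the cohomology of configuration spaces, in: Lecture Notes in Math. {\bf 657}, Springer, 1978, 106--143.

\bibitem[FW]{FW} J. Feldvoss and F. Wagemann: On Leibniz cohomology, {\em J. Algebra} {\bf 569} (2021), 276--317; arXiv:1902.06128.

\bibitem[FrW]{FrW} A. Frabetti and F. Wagemann: On the Leibniz cohomology of vector fields, {\em Ann. Global Anal. Geom.} {\bf 21} (2002), 177--190.

\bibitem[Fu]{Fu} D. B. Fuks: {\em Cohomology of Infinite-Dimensional Lie Algebras}, Consultants Bureau, New York, 1986.

\bibitem[GFF]{GFF} I. M. Gelfand, B. L. Feigin, and D. B. Fuks: Cohomologies of the Lie algebra of formal vector fields with coefficients in its adjoint space and variations of characteristic classes of foliations, {\em Funct. Anal. Appl.} {\bf 8} (1974), 99--112.

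\bibitem[GF1]{GF1} I. M. Gelfand and D. B. Fuks: Cohomologies of Lie algebra of tangential vector fields of a smooth manifold, {\em Funct. Anal. Appl.} {\bf 3} (1969), 194--210.

\bibitem[GF2]{GF2} I. M. Gelfand and D. B. Fuks: Cohomology of the Lie algebra of formal vector fields, {\em Izv. Akad. Nauk SSSR Ser. Mat.} {\bf 34} (1970), 322--337.

\bibitem[Ge]{Ge} E. Getzler: Resolving mixed Hodge modules on configuration spaces, {\em Duke Math. J.} {\bf 96} (1999), 175--203.

\bibitem[Go]{Go} C. Godbillon: Cohomologies d'alg\`ebres de Lie de champs de vecteurs formels, {\em S\'eminaire Bourbaki} 1972/73, Exp. 421.

\bibitem[Ha]{Ha} A. Haefliger: Sur la cohomologie de l'alg\`ebre de Lie des champs de vecteurs, {\em Ann. Sci. \'Ecole Norm. Sup.} (4) {\bf 9} (1976), 503--532.

\bibitem[HK]{HK} B. Hennion and M. Kapranov: Gelfand-Fuchs cohomology in algebraic geometry and factorization algebras, {\em J. Amer. Math. Soc.} {\bf 36} (2023), 311--396; arXiv:1811.05032.

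\bibitem[HS]{HS} G. Hochschild and J.-P. Serre: Cohomology of Lie algebras, {\em Ann. of Math.} {\bf 57} (1953), 591--603.

\bibitem[Kh]{Kh} A. Khoroshkin: Characteristic classes of flags of foliations and Lie algebra cohomology, {\em Transform. Groups} {\bf 21} (2016), 479--518.

\bibitem[L]{L} J.-L. Loday: Cup-product for Leibniz cohomology and dual Leibniz algebras, {\em Math. Scand.} {\bf 77} (1995), 189--196.

\bibitem[LP1]{LP1} J.-L. Loday and T. Pirashvili: Universal enveloping algebras of Leibniz algebras and (co)homology, {\em Math. Ann.} {\bf 296} (1993), 139--158.

\bibitem[LP2]{LP2} J.-L. Loday and T. Pirashvili: The tensor category of linear maps and Leibniz algebras, {\em Georgian Math. J.} {\bf 5} (1998), 263--276.

\bibitem[Lo]{Lo} J. M. Lodder: Leibniz cohomology for differentiable manifolds, {\em Ann. Inst. Fourier} {\bf 48} (1998), 73--95.

\bibitem[Ma]{Ma} B. Malgrange: {\em Ideals of Differentiable Functions}, Oxford University Press, 1966.

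\bibitem[P]{P} T. Pirashvili: On Leibniz homology, {\em Ann. Inst. Fourier} {\bf 44} (1994), 401--411.

\bibitem[Q]{Q} D. Quillen: Rational homotopy theory, {\em Ann. of Math.} {\bf 90} (1969), 205--295.

\bibitem[Sch]{Sch} L. Schwartz: {\em Th\'eorie des distributions}, Hermann, Paris, 1966.

\end{thebibliography}

\end{document}
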